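\documentclass[reqno,10pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\Nzero}{\mathbb N_0}

\begin{document}

\title{\Large A short proof of the Chen--Yan theorem on strongly minimal asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

{\bf Abstract.} Split the nonnegative integers into $h\geq2$ classes, and let $A$ consist of the positive integers whose nonzero binary digits all occupy positions from a single class. Answering a question of Nathanson, Chen and Yan recently determined when $A$ is a strongly minimal asymptotic basis of order $h$. We give a short, self-contained proof of their theorem. One count of the sums having two summands from the same class yields the necessity of both of their conditions, with no analysis of carries.

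\section{Introduction}
Write $\Nzero=\{0,1,2,\ldots\}$. For $A\subseteq\Nzero$, let $A(x)=|A\cap[1,x]|$, and let $rA$ be the set of sums of $r$ elements of $A$, with repetitions allowed and $0A=\{0\}$. Let $h\geq2$. The set $A$ is an \emph{asymptotic basis of order $h$} if $\Nzero\setminus hA$ is finite. The integers that cease to be represented when an element $a$ is deleted from $A$ form the set
\[
 E_a=hA\setminus h(A\setminus\{a\}).
\]
The basis is \emph{minimal} if every $E_a$ is infinite, and \emph{strongly minimal} if $E_a(x)\gg_a A(x)^{h-1}$ as $x\to\infty$ for every $a\in A$.

For $W\subseteq\Nzero$, denote by $A(W)$ the set of positive integers whose binary expansions involve only powers $2^w$ with $w\in W$. In 1988, Nathanson~\cite{N} showed that $A(W_1)\cup\cdots\cup A(W_h)$ is a strongly minimal asymptotic basis of order $h$ when $W_1,\ldots,W_h$ are the residue classes modulo $h$. He asked what happens in general.

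\smallskip\noindent
{\bf Nathanson's Problem.} Which partitions $\Nzero=W_1\sqcup\cdots\sqcup W_h$ make $A(W_1)\cup\cdots\cup A(W_h)$ a strongly minimal asymptotic basis of order $h$?
\smallskip

From now on, $\Nzero=W_1\sqcup\cdots\sqcup W_h$ is a partition into infinite sets, labelled so that $0\in W_1$, and
\[
 A_j=A(W_j),\qquad A=A_1\cup\cdots\cup A_h.
\]
For the sets of exponents we use the counting function $W_j(m)=|W_j\cap[0,m)|$.

The case $h=2$ was settled in 2011 by two theorems of Chen and Chen~\cite{CC}.

\smallskip\noindent
{\bf Theorem A.} For $h=2$, the basis $A$ fails to be minimal exactly when $W_1$ contains two consecutive integers and $W_2$ does not.

\smallskip\noindent
{\bf Theorem B.} For $h=2$, the basis $A$ is strongly minimal exactly when it is minimal and $W_j(m)=m/2+O(1)$ for $j=1,2$.
\smallskip

In 2025, S.-Q. Chen found a sufficient condition for arbitrary $h$, which we quote from \cite[Theorem C]{CY}.

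\smallskip\noindent
{\bf Theorem C.} If every $W_j$ satisfies $W_j(m)=m/h+O(1)$ and contains $\lfloor\log_2h\rfloor+1$ consecutive integers, then $A$ is strongly minimal.
\smallskip

Ordinary minimality of $A$ is studied in \cite{CSY,CT}, and the analogous sets in a base $g>h$ are treated in~\cite{T}.

In 2026, Chen and Yan~\cite{CY} solved the problem for all $h$. To state their result, let $\mathcal K_h^*$ be the finite set of vectors $k=(k_1,\ldots,k_h)\in\Nzero^h$ with $k_1+\cdots+k_h=h$ and $k\neq(1,\ldots,1)$. For $k\in\mathcal K_h^*$, $w\in W_i$ and integers $t\geq1$, define
\[
 P_j(t)=\sum_{u\in W_j\cap[0,t)}2^u,\qquad
 Q_k(t)=\sum_{j=1}^hk_jP_j(t),\qquad
 R_{i,w}(t)=\sum_{j\neq i}P_j(t)+
 \begin{cases}0,&t\leq w,\\ 2^w,&t>w.\end{cases}
\]
The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Chen and Yan {\cite[Theorem 1]{CY}}]\label{thm1}
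For $A$ to be a strongly minimal asymptotic basis of order $h$, it is necessary and sufficient that
\begin{enumerate}
\item[(I)] $W_i(m)=m/h+O(1)$ for $1\leq i\leq h$, and
\item[(II)] whenever $1\leq i\leq h$, $w\in W_i$ and $k\in\mathcal K_h^*$, some integer $t\geq1$ satisfies $Q_k(t)<R_{i,w}(t)$.
\end{enumerate}
\end{theorem}

The proof is built around the set $D$ of sums of $h$ elements of $A$ in which two summands come from the same $A_j$. Outside $D$, membership in $E_a$ can be read off from the binary digits (Lemma~\ref{lem1}). The set $D$ is described by the numbers $Q_k(t)$ (Lemma~\ref{lem2}), and $E_a\cap D$ is negligible for every partition (Lemma~\ref{lem3}). If (II) fails at $w$, then $E_{2^w}$ is contained in $D$, and so it is too small.

\begin{remark}\label{rem1}
\upshape
The proof in \cite{CY} is the only earlier one that we know, and we keep several of its ideas. Lemma~\ref{lem2} is a form of the representation test in \cite[Lemmas 4 and 5]{CY}. The integers used for sufficiency are those of \cite{CY}, and (I) is deduced from a count much as in \cite[Lemma 7]{CY}. The two devices in Lemma~\ref{lem3}, moving a high digit onto $a$ and counting a sum by its digits, occur in \cite[Lemma 6]{CY}. There they bound only those $n\in E_a$, for $a\in A_i$, whose digits on $W_i$ differ from those of $a$.

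The new point is to bound all of $E_a\cap D$, working with a single pair of summands, and to dispose of zero summands by splitting. This removes the hardest part of \cite{CY}, the separate argument for the necessity of (II). That argument uses (I), a redistribution lemma, a three-case analysis of carries on long blocks of digits \cite[Lemmas 8 and 9]{CY}, and a count of the integers avoiding a pattern on every block. The lemmas on regrouping powers of $2$ \cite[Lemmas 2 and 3]{CY} are not needed either. No result from the literature is assumed below.
\end{remark}

\section{Lemmas}

For $n\in\Nzero$, let $S(n)$ be the set of exponents in the binary expansion of $n$, and let $n\bmod 2^t$ be the least nonnegative residue. Put $\pi_j(n)=\sum_{u\in S(n)\cap W_j}2^u$. Since binary expansions are unique, the sets $A_j$ are pairwise disjoint, and
\begin{equation}\label{eq1}
 n=\pi_1(n)+\cdots+\pi_h(n)
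\end{equation}
is the only way to write $n=b_1+\cdots+b_h$ with $b_j\in A_j\cup\{0\}$ for all $j$. Put
\[
 T=\bigcup_{j=1}^h(A_j+A_j),\qquad D=T+(h-2)A\subseteq hA.
\]

Part (b) of the first lemma shows that $A$ is an asymptotic basis of order $h$. This fact is due to Nathanson \cite[Lemma 1]{N}, and splitting summands is the usual way to prove it; compare~\cite{N2}.

\begin{lemma}\label{lem1}
Let $n\geq h$ be an integer.
\begin{enumerate}
\item[(a)] If $n$ is a sum of fewer than $h$ elements of $A$, then $n\in D$.
\item[(b)] We have $n\in hA$.
\item[(c)] If $n\notin D$ and $a\in A_i$, then $n\in E_a$ if and only if $\pi_i(n)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $b\in A$ with $b\geq2$ lies in $T$: halve $b$ if it is a power of $2$, and otherwise cut its binary expansion into two nonempty parts. As long as $n$ is written with fewer than $h$ summands, one of them is at least $2$ and can be split in this way. Continue until there are $h$ summands. The last split shows that $n\in D$.

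(b) Use \eqref{eq1} if all its terms are positive, and (a) otherwise.

(c) Since $n\notin D$, a representation of $n$ by $h$ elements of $A$ takes one summand from each $A_j$, so it is \eqref{eq1} up to order. Such a representation exists by (b), and it uses $a$ exactly when $\pi_i(n)=a$.
\end{proof}

The next proof uses the standard greedy argument for sizes that divide one another, familiar from bin packing~\cite{CGJ}.

\begin{lemma}\label{lem2}
An integer $n\geq h$ lies in $D$ if and only if there is a $k\in\mathcal K_h^*$ such that
\begin{equation}\label{eq2}
 n\bmod2^t\leq Q_k(t)\qquad\text{for all }t\geq1.
\end{equation}
\end{lemma}

\begin{proof}
If $n\in D$, then for some $k\in\mathcal K_h^*$ we can write $n=a_1+\cdots+a_h$ with $k_j$ summands in $A_j$ for each $j$. Hence $n\bmod2^t\leq\sum_{r=1}^h(a_r\bmod2^t)\leq Q_k(t)$.

Conversely, assume \eqref{eq2}. Take $h$ purses, $k_j$ of them of type $j$, where a purse of type $j$ holds one coin of value $2^u$ for each $u\in W_j$. The coins of value less than $2^t$ are worth $Q_k(t)$ in total. We pay each of the amounts $2^u$, $u\in S(n)$, exactly, in increasing order of $u$. When $2^u$ is due, we have spent $n\bmod2^u$. So the remaining coins of value at most $2^u$ are worth at least
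\[
 Q_k(u+1)-(n\bmod2^u)\geq(n\bmod2^{u+1})-(n\bmod2^u)=2^u.
\]
Take these coins from largest to smallest. The value of each divides both $2^u$ and the sum of those before it, so the running total reaches $2^u$ without overshooting, and the payment can be made.

In the end we have paid $n$, and each purse of type $j$ has contributed an element of $A_j\cup\{0\}$. If all $h$ contributions are positive, then $n\in D$ because some $k_j\geq2$. Otherwise $n\in D$ by Lemma~\ref{lem1}(a).
\end{proof}

For $m\geq1$, put $K(m)=\max_jW_j(m)$. From $\sum_jW_j(m)=m$ and $A(2^m-1)=\sum_j(2^{W_j(m)}-1)$ we get
\begin{equation}\label{eq3}
 K(m)\geq\frac mh,\qquad 2^{K(m)-1}\leq A(2^m-1)\leq h2^{K(m)}.
\end{equation}
Implied constants below may depend on $h$, the partition and the element $a$.

\section{Proof of sufficiency of Theorem \ref{thm1}}

\begin{proof}[Proof of sufficiency]
Suppose that (I) and (II) hold. Let $a\in A_i$ and pick $w\in S(a)$. For each $k\in\mathcal K_h^*$, choose $t_k\geq1$ with $Q_k(t_k)<R_{i,w}(t_k)$, and fix an integer $M$ exceeding $\max S(a)$ and all the $t_k$. Consider the integers $n$ such that
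\begin{equation}\label{eq4}
 \pi_i(n)=a,\qquad \{0,\ldots,M-1\}\setminus W_i\subseteq S(n).
\end{equation}
They satisfy $n\bmod2^{t_k}\geq R_{i,w}(t_k)>Q_k(t_k)$ for every $k\in\mathcal K_h^*$. If also $n\geq h$, then $n\notin D$ by Lemma~\ref{lem2}, and so $n\in E_a$ by Lemma~\ref{lem1}(c).

Let $2^m\leq x<2^{m+1}$ with $m$ large. Condition \eqref{eq4} leaves the digits in $[M,m)\setminus W_i$ free. Hence (I) and \eqref{eq3} give
\[
 E_a(x)\geq2^{m-M-W_i(m)}-h\gg2^{(h-1)m/h},\qquad
 A(x)\leq h2^{K(m+1)}\ll2^{m/h}.
\]
Thus $E_a(x)\gg A(x)^{h-1}$. With Lemma~\ref{lem1}(b), this shows that $A$ is a strongly minimal asymptotic basis of order $h$.
\end{proof}

\section{Proof of necessity of Theorem \ref{thm1}}

\begin{lemma}\label{lem3}
For every $a\in A$,
\[
 |E_a\cap D\cap[0,2^m)|=o\bigl(2^{(h-1)K(m)}\bigr)\qquad(m\to\infty).
\]
\end{lemma}

\begin{proof}
Let $a\in A_i$ and $K=K(m)$. Write each $n\in E_a\cap D\cap[0,2^m)$ as
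\[
 n=y+a_1+\cdots+a_{h-2},\qquad y\in T,\quad a_1,\ldots,a_{h-2}\in A.
\]
All terms are less than $2^m$, so by \eqref{eq3} each $a_r$ has at most $h2^K$ possible values.

\smallskip\noindent
{\bf Case 1.} Some $a_r$ equals $a$ (so $h\geq3$). An element of $A_j+A_j$ below $2^m$ has the form $\sum_{u\in W_j\cap[0,m)}d_u2^u$ with $d_u\in\{0,1,2\}$. Hence $y$ has at most $h3^K$ possible values, and the number of $n$ in this case is at most
\[
 h3^K(h2^K)^{h-3}\ll(3/4)^K\,2^{(h-1)K}.
\]

\noindent
{\bf Case 2.} No $a_r$ equals $a$. Since $n\in E_a$, every representation of $y$ by two elements of $A$ must use $a$. As $y\in T$, it follows that $y=a+b$ with $b\in A_i$. Separating the leading digit, write $b=2^v+c$ with $v\in W_i\cap[0,m)$ and $0\leq c<2^v$. If $c>a$, then $2^v>a$, and $y=(2^v+a)+c$ is a sum of two elements of $A_i$ larger than $a$, which is impossible. So $c\leq a$, and $y$ has at most $(a+1)K$ possible values. The number of $n$ in this case is at most
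\[
 (a+1)K(h2^K)^{h-2}\ll K2^{-K}\,2^{(h-1)K}.
\]

Both bounds are $o(2^{(h-1)K})$, because $K\geq m/h$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $A$ is strongly minimal, and let $a\in A_i$. By \eqref{eq3}, we have $E_a(2^m-1)\gg2^{(h-1)K(m)}$ for large $m$, and by Lemma~\ref{lem3} the same is true of $E_a\setminus D$. All elements of $E_a$ are at least $h$, so Lemma~\ref{lem1}(c) turns this into
\begin{equation}\label{eq5}
 |\{n:\ h\leq n<2^m,\ \pi_i(n)=a,\ n\notin D\}|\gg2^{(h-1)K(m)}
 \qquad\text{for all large }m.
\end{equation}

For (I), fix one $a\in A_i$ for each $i$. The equation $\pi_i(n)=a$ prescribes $W_i(m)$ of the $m$ digits of $n$, so the left side of \eqref{eq5} is at most $2^{m-W_i(m)}$. Therefore
\[
 W_i(m)\leq m-(h-1)K(m)+O(1)\leq\frac mh+O(1)\qquad(1\leq i\leq h).
\]
Since the $h$ numbers $W_i(m)$ add up to $m$, condition (I) follows.

Finally, suppose that (II) fails for some $i$, $w\in W_i$ and $k\in\mathcal K_h^*$, and take $a=2^w$. Every $n\geq h$ with $\pi_i(n)=a$ satisfies
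\[
 n\bmod2^t\leq R_{i,w}(t)\leq Q_k(t)\qquad\text{for all }t\geq1,
\]
and so lies in $D$ by Lemma~\ref{lem2}. The left side of \eqref{eq5} is then zero, a contradiction. Hence (II) holds.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CC} F.-J. Chen and Y.-G. Chen, On minimal asymptotic bases, \emph{European J. Combin.} 32 (2011), 1329--1335.

\bibitem{CSY} S.-Q. Chen, C. S\'andor and Q.-H. Yang, On a problem of Nathanson related to minimal asymptotic bases of order $h$, \emph{C. R. Math. Acad. Sci. Paris} 362 (2024), 71--76.

\bibitem{CY} S.-Q. Chen and X.-Y. Yan, On strongly minimal asymptotic bases of order $h$ generated by powers of $2$, arXiv:2610.15416 (2026).

\bibitem{CT} Y.-G. Chen and M. Tang, On a problem of Nathanson, \emph{Acta Arith.} 185 (2018), 275--280.

\bibitem{CGJ} E. G. Coffman, Jr., M. R. Garey and D. S. Johnson, Bin packing with divisible item sizes, \emph{J. Complexity} 3 (1987), 406--428.

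\bibitem{N} M. B. Nathanson, Minimal bases and powers of $2$, \emph{Acta Arith.} 49 (1988), 525--532.

\bibitem{N2} M. B. Nathanson, A new class of minimal asymptotic bases, in: \emph{Combinatorial and Additive Number Theory V}, Springer Proc. Math. Stat. 395, Springer, Cham, 2022, 263--276.

\bibitem{T} M. Tang, Minimal asymptotic $g$-adic bases from arbitrary partitions, arXiv:2610.23152 (2026).

\end{thebibliography}

\end{document}
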